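\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}
\biboptions{sort&compress}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Mb}{\bar M}

\begin{document}

\begin{frontmatter}

\title{Closed-form quasidistributions of the pion and the exact
convergence threshold of their large-momentum expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the generalized quark quasidistribution of the pion in terms of
elementary functions, for any skewness, spacelike momentum transfer, pion
mass and longitudinal momentum $P_z$, in the Nambu--Jona-Lasinio (NJL) model
and in the Spectral Quark Model. The NJL formulas allow for unequal quark
masses. We then prove that the expansion in $1/P_z$ of any massive scalar
one-loop quasidistribution, regularized as in these models, converges above a
momentum given by the maximum of an explicit quadratic form on a simplex. For
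the pion we evaluate this threshold and show that it is exact in the NJL
model, and outside the central region in the spectral model, apart from at
most finitely many values of the momentum fraction. In the NJL model a change
of variable gives a series that converges at every $P_z>0$. It also yields the
light-cone distribution, with a geometrically decreasing error, from any finite
window of momenta, even one lying below the threshold.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Parton distributions are defined on the light cone, which a Euclidean lattice
cannot reach. Ji's quasidistributions~\cite{Ji:2013dva,Ji:2020ect} replace them
with equal-time correlators in a hadron of momentum $P_z$, at the price of
corrections in powers of $1/P_z$. Since the available momenta are only a few
GeV, one would like to know for which $P_z$ this power series has a meaning,
and what can be done when it has none.

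In QCD the answer is partial. Renormalon analyses estimate the first power
correction and its enhancement near the end
points~\cite{Braun:2018brg,Braun:2024snf}. Kinematic corrections from the
hadron mass and the momentum transfer have been
calculated~\cite{Braun:2026}, the convergence of a target-mass series has been
examined for baryon distribution amplitudes~\cite{Shi:2026}, and the
long-distance form of the correlators has been derived~\cite{Ji:2026}. The
complete series, including dynamical higher twists, requires a solvable model.

Broniowski and Ruiz Arriola~\cite{BRA} provided such a model for the pion. They
evaluated the quasidistribution amplitude (QDA) and the valence
quasidistribution function (QDF) in the Nambu--Jona-Lasinio (NJL) model and the
Spectral Quark Model (SQM), gave elementary formulas in the chiral limit, and
compared the QDA with lattice data~\cite{Zhang:2017bzy}. QCD evolution of the
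QDF was added in Ref.~\cite{BRA2}. The closest later work is that of Shastry,
Broniowski and Ruiz Arriola~\cite{SBRA}, who treated the generalized
quasidistributions (qGPD) in the NJL model with analytic and semi-analytic
expressions. They estimated that $P_z\sim3$~GeV is needed to come close to the
light cone.

Among other model studies, finite-momentum effects have been examined for
mesons~\cite{Hobbs:2017xtq} and with functional
methods~\cite{Cui:2026,Chang:2026}, and qGPDs have been calculated in a diquark
model~\cite{Bhattacharya:2018zxi}. The existence of the limit $P_z\to\infty$
and the sum rules were recently shown for general covariant quark
models~\cite{Aslan:2026}. To our knowledge, none of these works determines
where the expansion in $1/P_z$ converges.

This paper has three results. First, we extend the elementary formulas of
Ref.~\cite{BRA} to the qGPD at arbitrary kinematics and masses, in both models
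[Eqs.~(\ref{eq:H}), (\ref{eq:IJ}) and (\ref{eq:IJSQM})]. Second, and this is the
main result, we find the convergence threshold of the complete large-momentum
expansion for a one-loop graph with any number of lines
[Eq.~(\ref{eq:Pc})], and evaluate it for the pion [Eq.~(\ref{eq:PcH})]. Third,
we show how the light-cone limit is recovered from momenta below the threshold
[Eq.~(\ref{eq:extr})].

Several tools are borrowed. Integrating over three loop components at fixed
$k_z$ is standard in matching calculations~\cite{Ji:2015qla}. The triangle
integral in three dimensions is known to be a solid
angle~\cite{Nickel:1978ds,Davydychev:1997wa}. Conformal
mapping~\cite{Ciulli:1961} and rational interpolation~\cite{Walsh} are
classical. For the chiral-limit QDA, the threshold can also be read off the
formulas of Ref.~\cite{BRA}.

\section{Derivation}

As in Refs.~\cite{BRA,SBRA}, we work with one quark loop, at the quark-model
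scale and without the gauge link. The metric is $(+,-,-,-)$, and the vector $n$
is defined by $k\cdot n=k_z/P_z$. Consider a loop of $N\ge2$ lines with momenta
$k_i=k-r_i$, masses $M_i$ and $D_i=M_i^2-k_i^2-i0$. Its scalar
quasidistribution is
\begin{equation}
T_N=\int\frac{d^4k}{i\pi^2}\,\frac{\delta(y-k\cdot n)}{D_1\cdots D_N}.
\end{equation}
Line $i$ carries the fixed fraction $y_i=y-r_i\cdot n$, which we take to be
nonzero. Define
\begin{equation}
Y_{ij}=\tfrac12\left[M_i^2+M_j^2-(r_i-r_j)^2\right],\quad
G_{ij}=Y_{ij}+P_z^2y_iy_j,\quad E_i=\sqrt{G_{ii}},
\end{equation}
and $F(\alpha,\alpha')=\sum Y_{ij}\alpha_i\alpha'_j$,
$F(\alpha)=F(\alpha,\alpha)$, $U(\alpha)=\sum\alpha_i$. Our only assumption on
the graph is that it lies below its thresholds, namely that $F(\alpha)>0$ for
all nonzero $\alpha$ with $\alpha_i\ge0$.

After Feynman parametrization and the usual shift of $k$, the delta function
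sets the $z$ component of the loop momentum to $P_z\sum\alpha_iy_i$. The
remaining three components are integrated after a Wick rotation:
\begin{equation}
T_N=\frac{\Gamma(N-\frac32)}{\sqrt\pi}\,P_z\int d\alpha\,
(\alpha^TG\alpha)^{3/2-N}.\label{eq:T}
\end{equation}
Here $d\alpha$ is the standard measure on the simplex $\alpha_i\ge0$, $U=1$.

In the NJL model all squared masses are shifted by a common $\lambda$, so that
$G_{ij}\to G_{ij}+\lambda$, and the Pauli--Villars prescription is
\begin{equation}
T^\reg=T(0)-T(\Lambda^2)+\Lambda^2T'(\Lambda^2)
=\int_0^{\Lambda^2}\!d\lambda\,\lambda\,T''(\lambda).\label{eq:PV}
\end{equation}
We write $\Mb_i^2=M_i^2+\Lambda^2$. In SQM all lines have a common mass
$\omega$, and $\omega^2T_N$ is integrated with a spectral weight
obeying~\cite{SQM}
\begin{equation}
\int d\omega\,\frac{\rho(\omega)\,\omega^2}{\omega^2+X}
=\Big(1+\frac X{\Mb^2}\Big)^{-5/2},\qquad \Mb=\frac{m_\rho}2 .
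\end{equation}
We differentiate this $N-1$ times in $X$, integrate over the three loop
components and divide by $\Mb^2$. The result is
\begin{equation}
T_N^\reg=\frac{4\Mb^3}{3\pi}\,\Gamma(N)\,P_z\int d\alpha\,
(\alpha^TG\alpha)^{-N},\label{eq:TSQM}
\end{equation}
where $G$ is taken at $M_i=\Mb_i=\Mb$.

Now let a pseudoscalar meson of mass $m$ consist of a struck quark of mass
$M_1$ and a spectator of mass $M_3$, with $|M_1-M_3|\le m<M_1+M_3$. In SQM the
condition is $m<m_\rho$. The qGPD is
\begin{equation}
H(y,\xi,t,P_z)=\int\frac{dz}{4\pi}\,e^{izy}\,
\langle p'|\bar\psi(-\tfrac z2n)\,\slashed n\,\psi(\tfrac z2n)|p\rangle,
\end{equation}
with $p\cdot n=1+\xi$, $p'\cdot n=1-\xi$, $0\le\xi<1$ and $t=(p'-p)^2\le0$.
Thus $P_z$ is the mean momentum. Lines 1 and 2 are the struck quark before and
after the operator, and
\begin{gather}
(y_1,y_2,y_3)=(y+\xi,\;y-\xi,\;y-1),\qquad M_2=M_1,\nonumber\\
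Y_{12}=M_1^2-\tfrac12t,\qquad Y_{13}=Y_{23}=\tfrac12(M_1^2+M_3^2-m^2).
\end{gather}
The condition $F>0$ is satisfied. Expressing the scalar products through the
$D_i$, we find the trace
\begin{gather}
\tfrac12{\rm Tr}\left[\slashed n(\slashed k_1+M_1)(M_3-\slashed k_3)
(\slashed k_2+M_1)\right]=(1+\xi)D_2+(1-\xi)D_1+2yD_3+\chi,\nonumber\\
\chi=2\kappa y+(1-y)t,\qquad \kappa=m^2-(M_1-M_3)^2 .
\end{gather}
Denote by $I_{ij}$ the function $T_2$ of lines $i,j$, and put $J=T_3$. Then
\begin{equation}
H={\cal N}\left[(1+\xi)I_{13}+(1-\xi)I_{23}+\chi J\right]^\reg .\label{eq:H}
\end{equation}
For the pion, the term $2yI_{12}$ is cancelled by the contact diagram of the
nonlinear model, and Eq.~(\ref{eq:H}) is the decomposition of
Ref.~\cite{SBRA}. For unequal masses we omit this term as well. Any scalar
exchange in the $t$ channel adds a multiple of $yI_{12}$, which is odd in $y$
and drops out of the valence combination $H(y)+H(-y)$.

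The QDF is $V=H|_{\xi=t=0}$. For the QDA the trace is
${\rm Tr}[\slashed n(M_1-\slashed k_1)(\slashed k_3+M_3)]$, which gives
\begin{equation}
\tilde\phi={\cal N}_\phi\left[(1-y)M_1+yM_3\right]I_{13}^\reg\big|_{\xi=0}.
\end{equation}
The constants ${\cal N}$ and ${\cal N}_\phi$ do not depend on $P_z$. They
normalize $V$ and $\tilde\phi$ to unity.

All these quantities can be written with one elementary function,
\begin{equation}
A(W,X)=\int_W^\infty\!\frac{dx}{x^2+X}=
\begin{cases}
X^{-1/2}\,{\rm arccot}(W/\sqrt X),&X>0,\\
|X|^{-1/2}\,{\rm artanh}(\sqrt{|X|}/W),&X<0,\ W>\sqrt{|X|},
\end{cases}
\end{equation}
where ${\rm arccot}$ takes values in $(0,\pi)$ and $A(W,0)=1/W$ for $W>0$.
Its derivatives are $\partial_WA=-1/(W^2+X)$ and
$2X\partial_XA=W/(W^2+X)-A$, so derivatives in $\lambda$ are elementary too.
In the NJL model we have, before regularization,
\begin{align}
I_{ij}&=2P_z\,A\big(E_i+E_j,\;2G_{ij}-G_{ii}-G_{jj}\big),\nonumber\\
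J&=P_z\,A\big(E_1E_2E_3+E_1G_{23}+E_2G_{13}+E_3G_{12},\;\det G\big).
\label{eq:IJ}
\end{align}

The first line is the standard integral of the inverse square root of a
quadratic. For the second, let $G$ be positive definite, hence the Gram matrix
of three vectors. They span the solid angle
$\Omega=\sqrt{\det G}\int d\alpha\,(\alpha^TG\alpha)^{-3/2}$. The classical
formula~\cite{Oosterom} $\cot(\Omega/2)=W/\sqrt{\det G}$, where $W$ is the first
argument of $A$ above, gives the result.

The physical $G$ need not be positive definite. It does lie in the open convex
cone of matrices with $\alpha^TG\alpha>0$ on the simplex, where $J$ is finite
and analytic. Move along a segment in this cone, starting from a positive
definite matrix. The identity persists by analytic continuation as long as
$x^2+X>0$ on $[W,\infty)$. At the first point where this fails, the integrand
of $A$ has a nonintegrable singularity, and $A\to\infty$ by Fatou's lemma.
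This contradicts the finiteness of $J$, so Eq.~(\ref{eq:IJ}) holds in the whole
cone.

In the forward case, with $E=\sqrt{m^2+P_z^2}$, these formulas become
\begin{equation}
I_{13}=\frac{P_z}E\ln\frac{E_1+E_3+E}{E_1+E_3-E},\qquad
J=\frac{P_z}{E_1\left[(E_1+E_3)^2-E^2\right]}.\label{eq:fwd}
\end{equation}
For $m=0$ and $M_1=M_3=M$ the logarithm equals
${\rm arsinh}(yP_z/M)+(y\leftrightarrow1-y)$, which is the result of
Ref.~\cite{BRA}.

In SQM, let
$B_{ij}=\int d\alpha\,(\alpha^TG\alpha)^{-1}=A(G_{ij},G_{ii}G_{jj}-G_{ij}^2)$
be the integral over the edge $(ij)$, and let $\eta=G^{-1}(1,1,1)^T$. Then
\begin{align}
I_{ij}^\reg&=-\frac{4\Mb^3P_z}{3\pi}\,\partial_\lambda B_{ij},\nonumber\\
J^\reg&=-\frac{2\Mb^3P_z}{3\pi}\,\partial_\lambda
\left(\eta_1B_{23}+\eta_2B_{13}+\eta_3B_{12}\right),\label{eq:IJSQM}
\end{align}
taken at $\lambda=0$, and by continuity where $\det G=0$. The first line is
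immediate from Eq.~(\ref{eq:TSQM}). For the second, write
\begin{equation}
\int d\alpha\,(\alpha^TG\alpha)^{-2}
=2\int_{\mathbb R_+^3}\!d^3\alpha\;U\,e^{-\alpha^TG\alpha},\qquad
U=\sum_k\eta_k(G\alpha)_k .
\end{equation}
Each term is a total derivative in $\alpha_k$, and its boundary value is
$\frac12\eta_kB_{ij}$. One derivative in $\lambda$ completes the proof. The
transversity qGPD is proportional to $J^\reg$~\cite{SBRA}, so it is obtained as
well.

We now turn to the large-momentum expansion for general $N$. Put $s=1/P_z^2$
and, on the simplex $\beta_i\ge0$, $\sum\beta_i=1$, define
\begin{equation}
R(\beta)=\sum_{i,j}\frac{Y_{ij}}{y_iy_j}\,\beta_i\beta_j,\qquad
P_c^2=\begin{cases}\max R&\text{(NJL)},\\ \max|R|&\text{(SQM)},\end{cases}
\label{eq:Pc}
\end{equation}
with $Y$ taken at the masses $\Mb_i$. Let $R_+$ and $R_-$ be the maxima of $R$
on the faces spanned by the lines with $y_i>0$ and with $y_i<0$ (zero for an
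empty face). We shall prove the following.
\begin{itemize}
\item[(i)] In the NJL model, $T_N^\reg$ is analytic in the $s$ plane cut along
$(-\infty,-1/P_c^2]$. Its series in $1/P_z^2$ converges for $P_z>P_c$.
\item[(ii)] If $R_+\ne R_-$, this series diverges for $P_z<P_c$.
\item[(iii)] In SQM, the series in $1/P_z$ converges for $P_z>P_c$.
\end{itemize}
The leading term is the light-cone distribution, because the integrands
concentrate on $\sum\alpha_iy_i=0$ as $P_z\to\infty$.

Up to constants, both models involve
\begin{equation}
K=P_z\int d\alpha\;U^{2\nu-N}(\alpha^TG\alpha)^{-\nu}.
\end{equation}
In SQM $\nu=N$. In the NJL model $\nu=N+\frac12$, and $K$ is further integrated
over $\lambda$ as in Eq.~(\ref{eq:PV}). The factor of $U$ makes the integrand
homogeneous of degree $-N$, so the normalization of $\alpha$ may be changed
freely. If all $y_i$ have one sign, the choice $\beta_i=|y_i|\alpha_i$ gives
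$K\propto P_z^{1-2\nu}\int d\beta\,U^{2\nu-N}(1+sR)^{-\nu}$. This is a series in
the moments of $R>0$ with a positive weight, and (i)--(iii) follow.

Otherwise, let $N_-$ be the number of negative $y_i$, and set
$\alpha=u+\tau v$ with $\tau>0$. The vector $u\ge0$ is supported on the positive
lines and $v\ge0$ on the negative ones, with $\sum u_iy_i=1$ and
$\sum v_iy_i=-1$. Then
\begin{gather}
K=\frac{P_z^{1-2\nu}}{|y_1\cdots y_N|}\int du\,dv\int_0^\infty\!d\tau\,
\frac{\tau^{N_--1}\,U(u+\tau v)^{2\nu-N}}{(a+2c\tau+b\tau^2)^\nu},\label{eq:K}\\
a=1+sF(u),\qquad b=1+sF(v),\qquad c=-1+sF(u,v),\nonumber
\end{gather}
where $du$ and $dv$ are the simplex measures in the variables $|y_i|u_i$ and
$|y_i|v_i$.

Since $R(\beta)=F(\beta_1/y_1,\dots,\beta_N/y_N)$, the values of $R$ are those
of $F$ on the segments joining $u$ to $-v$. Along such a segment $F$ is strictly
convex, because $F(u+v)>0$. Hence $\max R=\max(R_+,R_-)$. The minimum of $F$ on
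the whole line through $u$ and $-v$ is
\begin{equation}
R_0=\frac{F(u)F(v)-F(u,v)^2}{F(u+v)}\le\min\{F(u),F(v)\}.
\end{equation}
If $R_0<0$, it is attained on the segment, since $F>0$ on the rest of the line.
Therefore $|R_0|\le\max|R|$. Direct expansion gives
\begin{equation}
ab-c^2=s\,F(u+v)\,(1+sR_0).\label{eq:disc}
\end{equation}

To prove (i), we expand the numerator of Eq.~(\ref{eq:K}) in $\tau$. This gives
the integrals
$\Phi_{k,\nu}=\int_0^\infty d\tau\,\tau^k(a+2c\tau+b\tau^2)^{-\nu}$ with
$N_--1\le k\le2\nu-2$. The simplest two are
\begin{equation}
\Phi_{0,3/2}=\frac1{\sqrt a\,Z},\qquad\Phi_{1,3/2}=\frac1{\sqrt b\,Z},\qquad
Z=\sqrt a\sqrt b+c .\label{eq:Phi}
\end{equation}
The others are multiples of $\partial_a^i\partial_b^j\Phi_{k_0,3/2}$, with
$k=k_0+2j$, $k_0\in\{0,1\}$ and $i+j=\nu-\frac32$. Thus
$P_z^{1-2\nu}\Phi_{k,\nu}$ is a polynomial in $s$, $a^{\pm1/2}$, $b^{\pm1/2}$
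and $s/Z$.

In the disk $|s|<1/P_c^2$, both $a$ and $b$ have positive real parts. This holds
for all $\lambda\le\Lambda^2$, because $F(u)$ and $F(v)$ increase with
$\lambda$. The function $Z/s$ is analytic in the disk and equals $F(u+v)/2>0$ at
$s=0$. By Eq.~(\ref{eq:disc}), it can vanish only at $s=-1/R_0$. For $R_0>0$
this point is outside the disk. For $R_0<0$ it lies on the positive axis, where
$Z>0$ because $a+2c\tau+b\tau^2=s\,\alpha^TG\alpha>0$ for all $\tau\ge0$. The
integrand is therefore analytic in the disk, and so is its integral over the
compact range of $(u,v,\lambda)$. The original Feynman integral is analytic for
${\rm Re}\,P_z>0$, that is, for $s\notin(-\infty,0]$. The two domains together
form the cut plane.

To prove (ii), suppose $R_+>R_-$, the other case being symmetric, and let $s$
decrease to $s_c=-1/P_c^2$. Since $R_0\le F(v)\le R_-<R_+$, both $b$ and $Z/s$
stay positive and bounded away from zero. The integrand is singular only where
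$a=0$, and there $c=Z<0$. The parts of the two functions in
Eq.~(\ref{eq:Phi}) that are odd in $\sqrt a$ are
\begin{equation}
\frac{c}{\sqrt a\,(c^2-ab)}\qquad\text{and}\qquad-\frac{\sqrt a}{c^2-ab},
\label{eq:odd}
\end{equation}
while the even parts are regular at $a=0$. Expanding in $ab/c^2$ and
differentiating, we obtain
\begin{equation}
\Phi_{k,\nu}=\gamma_{k,\nu}\,\frac{a^{k+1-\nu}}{c^{k+1}}\,[1+O(a)]
+\text{regular}.
\end{equation}
The constant $\gamma_{k,\nu}$ is nonzero, because $\partial_a$ never annihilates
a half-integer power.

The most singular term has $k=N_--1$, and its weight $U(u)^{2\nu-N}$ is
positive. Near the zeros of $a$, the $l$-th derivative of the integrand in $s$
therefore has a fixed sign and is of size $a^{N_--\nu-l}$. Elsewhere it is
bounded. At $s=s_c$, $a$ is at most a constant times the distance in
$(u,\lambda)$ from a point where $F(u)=R_+$. For large $l$ the integral thus
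diverges as $s\to s_c$, by Fatou's lemma, and $s_c$ is a singular point. The
proofs of (i) and (ii) also apply to the unregularized $T_N$ with $N\ge3$, for
which $\nu=N-\frac32$ and $\Mb_i=M_i$.

To prove (iii), take $P_z>P_c$. For $\tau<0$ the quadratic in Eq.~(\ref{eq:K})
equals $(1+|\tau|)^2(1+sR)>0$, so we may write
$\int_0^\infty=\int_{-\infty}^\infty-\int_{-\infty}^0$. The integrals over the
whole line are derivatives of order $N-1$ of $\pi(ab-c^2)^{-1/2}$ in $a,b,c$. By
Eq.~(\ref{eq:disc}), they contribute polynomials in $s$ times
$(1+sR_0)^{1/2-N}$. This part is even in $1/P_z$. The negative half-line gives
the odd part,
\begin{equation}
K_{\rm odd}=\frac{P_z^{1-2N}}{y_1\cdots y_N}\int d\beta\,
\frac{\big(\sum_i\beta_i/y_i\big)^N}{[1+sR(\beta)]^N}.\label{eq:Kodd}
\end{equation}
Both parts have convergent expansions for $s\max|R|<1$, which proves (iii).

We next evaluate $P_c$ for the meson on the light-cone support $-\xi<y<1$, with
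$y\ne\xi$. Our mass condition implies $|Y_{13}|\le\Mb_1\Mb_3$. Hence $R$ is
convex on the edges $(13)$ and $(23)$, and its maxima there are among the vertex
values $\Mb_i^2/y_i^2$. For $|y|<\xi$ no other edge joins lines of equal sign.
For $y>\xi$ we must also maximize on the edge $(12)$, where $R$ takes the values
\begin{equation}
\frac{\Mb_1^2+\theta(1-x^2)}{(y+\xi x)^2},\qquad|x|\le1,\qquad\theta=-\frac t4 .
\end{equation}
The only stationary point is $x=-\xi(\Mb_1^2+\theta)/(\theta y)$. It is an
interior maximum when $\theta(y-\xi)>\xi\Mb_1^2$. Altogether,
\begin{gather}
P_c=\max\Big\{P_q,\;\frac{\Mb_3}{1-y}\Big\},\nonumber\\
P_q=\begin{cases}
\dfrac{\Mb_1}{\big||y|-\xi\big|},&\theta(y-\xi)\le\xi\Mb_1^2,\\[3mm]
\Big(\dfrac{y^2}{\Mb_1^2+\theta}-\dfrac{\xi^2}\theta\Big)^{-1/2},&
\text{otherwise}.\end{cases}\label{eq:PcH}
\end{gather}
In SQM the same formula holds for $y>\xi$. Indeed, there $F(u)\ge\Mb^2U(u)^2$
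and $|F(u,v)|\le\Mb^2U(u)U(v)$, so $R_0\ge0$ and $R\ge0$. For the QDA and the
QDF, in both models,
\begin{equation}
P_c=\max\Big\{\frac{\Mb_1}y,\;\frac{\Mb_3}{1-y}\Big\},\label{eq:Pcfwd}
\end{equation}
which contains no explicit dependence on the meson mass.

Each $I_{ij}$ corresponds to an edge of the simplex, so the series for $H$
converges for $P_z>P_c$. It remains to exclude a cancellation between the terms
of Eq.~(\ref{eq:H}). We start with the NJL model and $(\xi,t)\ne(0,0)$. We
discard the finitely many $y$ at which two competing maxima coincide or the two
cases of $P_q$ meet. If the maximum lies inside the edge $(12)$, only $J^\reg$ is
singular at $s_c$. Its coefficient $\chi$ vanishes for at most one $y$, since
$t\ne0$.

Otherwise the maximum is at a single vertex $i$, and $R$ has a nonzero slope
along both adjacent edges. Put $e_i=(y_i^2+s\Mb_i^2)^{1/2}$ and $g_{ij}=sG_{ij}$,
at $\lambda=\Lambda^2$. At $s_c$ the slopes are proportional to $g_{ij}$, so
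$g_{ij}\ne0$. From Eq.~(\ref{eq:IJ}),
\begin{equation}
\partial_\lambda I_{ij}=-\frac{s\,(e_i+e_j)}{2e_ie_j(e_ie_j+g_{ij})}
\simeq-\frac s{2e_ig_{ij}}\qquad(e_i\to0).\label{eq:dI}
\end{equation}
For the triangle, Eqs.~(\ref{eq:K}) and (\ref{eq:Phi}) give
\begin{equation}
J=\frac s{2|y_1y_2y_3|}\int_0^1\frac{dx}{\sqrt a\,Z},
\end{equation}
where $x$ runs along the edge joining the two lines of equal sign and $a$ refers
to that edge.

If $i$ is the remaining line, the singular part of the integrand is
$-\sqrt b/c^2$ at leading order. Since $c$ is linear in $x$, we have
$\int dx/c^2=1/[c(0)c(1)]$. If $i$ is an end point of the edge, the singular part
is $1/(c\sqrt a)$ by Eq.~(\ref{eq:odd}), and $a$ has the slope
$2g_{ij}/|y_iy_j|$ there. In both cases
\begin{equation}
J=\text{regular}-\frac{s\,e_i}{2g_{ij}g_{ik}}\,[1+O(e_i^2)],\qquad
\partial_\lambda J\simeq-\frac{s^2}{4e_ig_{ij}g_{ik}} .\label{eq:dJ}
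\end{equation}
The terms of Eq.~(\ref{eq:PV}) without a derivative remain finite. Hence $H$
diverges as $S_i/e_i$, up to a nonzero factor, where
\begin{gather}
S_1=\chi+2(1+\xi)G_{12},\qquad S_2=\chi+2(1-\xi)G_{12},\nonumber\\
S_3=\chi+2(1+\xi)G_{23}+2(1-\xi)G_{13},\label{eq:S}
\end{gather}
and in $S_i$ one sets $G_{ij}=Y_{ij}-\Mb_i^2y_j/y_i$. Each $S_i$ is a linear
function of $y$ plus a simple pole at $y_i=0$. The residue is nonzero for $S_3$,
and for $S_{1,2}$ if $\xi\ne0$. For $\xi=0$ and $t<0$ the vertices 1 and 2 are
not maxima. So the relevant $S_i$ has at most two zeros.

For $\xi=t=0$ there are no exceptions. The first form in Eq.~(\ref{eq:dI})
diverges at $s_c$ even if $e_1$ and $e_3$ vanish together. This settles the QDA,
and the QDF for $\kappa=0$. For $\kappa>0$, Eq.~(\ref{eq:fwd}) shows that
$\partial_\lambda J\propto e_1^{-3}$ dominates whenever $e_1\to0$. If only
$e_3\to0$, then $S_3=2\kappa y+4G_{13}>0$, because $g_{13}$ and $s_c$ are both
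negative.

In SQM, for $\xi<y<1$, we apply Laplace's method to Eq.~(\ref{eq:Kodd}). At a
vertex maximum, the coefficient of $P_z^{-3}(-s)^l$ in $\Gamma(N)K_{\rm odd}$
behaves for large $l$ as $-P_c^{2l+2}/y_i^2$, multiplied by $1/(2G_{ij})$ for
$I_{ij}$ and by $1/(4G_{ij}G_{ik})$ for $J$. The sum is again proportional to
$S_i$. If the maximum is inside the edge $(12)$, only $J$ contributes at leading
order, and its weight is positive there. The same is true when $\xi=t=0$,
$\kappa>0$ and the whole edge is maximal, since $J$ then carries an extra power
of $l$. For the QDA, Eq.~(\ref{eq:Kodd}) has a weight of fixed sign, so no
cancellation can occur.

We have thus shown that \emph{the large-momentum series of the qGPD converges
for $P_z>P_c$ of Eq.~(\ref{eq:PcH}) and, for all but finitely many $y$, diverges
for $P_z<P_c$}. This holds for $-\xi<y<1$ in the NJL model and for $\xi<y<1$ in
SQM. For the QDA the threshold (\ref{eq:Pcfwd}) is exact at every $0<y<1$.

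Finally, statement (i) shows how to pass below the threshold in the NJL model.
The variable
\begin{equation}
w=\frac{\sqrt{P_z^2+P_c^2}-P_z}{\sqrt{P_z^2+P_c^2}+P_z}
\end{equation}
maps the cut $s$ plane onto the unit disk, with the light cone at $w=0$. The
Taylor series of $H$ in $w$ therefore converges for every $P_z>0$.

Suppose now that $H$ is known at $L$ distinct momenta, with images $w_j$. Let
${\cal B}(w)=\prod_j(w_j-w)/(1-w_jw)$, and apply the residue theorem to
$H(w){\cal B}(0)/[w{\cal B}(w)]$ on a circle $|w|=r$ with $\max w_j<r<1$. On this
circle $|{\cal B}|\ge\prod_j(r-w_j)/(1-rw_j)$, so
\begin{gather}
\Big|H_{\rm light\ cone}-\sum_{j=1}^LC_jH(w_j)\Big|\le
\max_{|w|=r}|H|\;\prod_{j=1}^Lw_j\,\frac{1-rw_j}{r-w_j},\label{eq:extr}\\
C_j=(1-w_j^2)\prod_{k\ne j}\frac{w_k(1-w_jw_k)}{w_k-w_j}.\nonumber
\end{gather}
We may take $r$ as close to 1 as we wish. For momenta in any window
$[P_{\min},P_{\max}]$ with $P_{\min}>0$, the error thus satisfies
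\begin{equation}
\limsup_{L\to\infty}|{\rm error}|^{1/L}\le w(P_{\min})<1 .
\end{equation}
The same holds for $\tilde\phi$ and $V$.

\section{Numerical Results}

The numbers in this section follow by inserting published parameters in the
formulas above. With $M=300$~MeV and $\Lambda=731$~MeV~\cite{BRA}, the NJL model
has $\Mb=790$~MeV. The threshold of the QDA is lowest at $y=\frac12$, where
$P_c=1.58$~GeV. The larger cutoffs used for heavier pions~\cite{SBRA} raise it
further. At both lattice momenta considered in Ref.~\cite{BRA}, $0.9$ and
$1.3$~GeV, the NJL series therefore diverges for every $0<y<1$.

In SQM, $\Mb=382$~MeV. The series converges only in the window $0.42<y<0.58$ at
$0.9$~GeV, and $0.29<y<0.71$ at $1.3$~GeV. The two models thus differ in the
behavior of their power corrections, although both describe the lattice QDA
reasonably well.

The chiral limit provides an independent check. Expanding the NJL formula of
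Ref.~\cite{BRA} for $0<y<1$ gives
\begin{multline}
\tilde\phi=1-\frac{N_cM^2}{4\pi^2f^2}\sum_{l\ge2}\frac{(-1)^l}{2l\,4^l}
\binom{2l}l\left[M^{2l}-\Mb^{2l}+l\Lambda^2\Mb^{2l-2}\right]\\
\times\frac1{P_z^{2l}}\left[\frac1{y^{2l}}+\frac1{(1-y)^{2l}}\right],
\end{multline}
where $f$ is the pion decay constant. The ratio test reproduces
Eq.~(\ref{eq:Pcfwd}).

For the qGPD we take the physical-pion parameters of Ref.~\cite{SBRA},
$M=300$~MeV and $\Lambda=830$~MeV, so that $\Mb=883$~MeV. For $\xi<y<1$ and any
$t\le0$, Eq.~(\ref{eq:PcH}) implies $P_c\ge2\Mb/(1-\xi)$. At $\xi=\frac12$ this
is $3.5$~GeV, so a mean momentum of $3$~GeV is below the threshold in the whole
region. For $|y|<\xi$ the NJL threshold does not depend on $t$. At zero skewness
it is
\begin{equation}
P_c=\max\Big\{\frac{\sqrt{\Mb^2-t/4}}y,\;\frac\Mb{1-y}\Big\}.
\end{equation}
At large $-t$, convergence thus requires the longitudinal momentum $yP_z$ of the
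struck quark to exceed half of the momentum transfer.

Divergence of the series does not mean that the light-cone information is lost.
For $P_c=1.58$~GeV, the momenta $0.9$ and $1.3$~GeV correspond to $w=0.34$ and
$0.22$. Asymptotically, each further momentum in this window reduces the bound
(\ref{eq:extr}) by a factor of nearly three or more. This refers to exact input.
An uncertainty $\epsilon$ in the input adds up to $\epsilon\sum_j|C_j|$, which
grows quickly for closely spaced momenta.

\section{Conclusions}

The generalized quasidistribution of the pion in the NJL model and SQM is an
elementary function at all kinematics considered here. Its large-momentum
expansion has a finite radius of convergence, fixed by a quadratic form built
from the masses, invariants and momentum fractions of the loop. In the forward
case the criterion is that each parton must carry a longitudinal momentum larger
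than its mass $\Mb_i$. Off the forward limit it involves $\xi$ and $t$ through
Eq.~(\ref{eq:PcH}). In the NJL model the only obstruction is a cut at imaginary
$P_z$, so any finite window of momenta determines the light-cone distribution
with geometric accuracy.

These are statements about one loop at the quark-model scale. The NJL threshold
is set by the Pauli--Villars mass and depends on that choice of regulator. In the
central region of SQM we have proved convergence above $P_c$ of
Eq.~(\ref{eq:Pc}), but not its optimality. Meson loops and QCD evolution are not
included, and we make no claim of convergence in QCD, where logarithms and
renormalons are present~\cite{Braun:2018brg}. It would be interesting to test on
lattice data whether an extrapolation in $w$ is more stable than the customary
one in $1/P_z^2$.

\end{document}
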